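\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,indentfirst}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Path}{\mathrm{Path}}

\begin{document}

\title{Finite Neighborhoods in Graph Inverse Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Mesyan, Mitchell, Morayne, and P\'eresse says that, for any directed graph $E$, the nonzero elements of the \emph{graph inverse semigroup} $G(E)$ are isolated in every Hausdorff semigroup topology. We prove this in a few lines, by writing down a finite open neighborhood of each nonzero element. The argument requires only that multiplication by each idempotent be continuous. We also give a short proof of their theorem that, for finite $E$, every locally compact Hausdorff semigroup topology on $G(E)$ is discrete.
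\end{abstract}

\section{Introduction}

The \emph{graph inverse semigroup} $G(E)$ of a directed graph $E$ consists of a zero and the expressions $xy^{-1}$, where $x$ and $y$ are paths in $E$ ending at the same vertex. The construction goes back to Ash/Hall~\cite{AH}. Graphs with a single vertex yield the polycyclic monoids of Nivat/Perrot~\cite{NP}, among them the bicyclic monoid with a zero adjoined. Such semigroups leave little room for a topology. Eberhart/Selden~\cite{ES} showed that every Hausdorff semigroup topology on the bicyclic monoid is discrete, and Bertman/West~\cite{BW} showed that separate continuity of the multiplication suffices for this. Mesyan/Mitchell/Morayne/P\'eresse~\cite[Theorem 3]{MMMP} then proved that $G(E)\setminus\{0\}$ is discrete for every graph $E$ and every Hausdorff semigroup topology on $G(E)$. Their theorem was extended to separately continuous multiplication by Bardyla/Gutik~\cite[Proposition 3.1]{BG} for polycyclic monoids, and by Bardyla~\cite[Theorem 4]{B1} for all graphs.

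The purpose of this note is to give a simpler proof of that theorem (Theorem~\ref{discrete}). We show that, for any paths $x$ and $y$, the finite set
$$\{ab^{-1} \neq 0 : a \text{ is a prefix of } x \text{ and } b \text{ is a prefix of } y\}$$
is open, because it is defined by at most four inequations between continuous maps. We then give a short proof of the companion result~\cite[Theorem 10]{MMMP}, on locally compact topologies (Theorem~\ref{loc-comp}).

The proofs in~\cite{MMMP,BG,B1} share a plan. One shows that the equations $\mu\rho=\nu$ and $\rho\mu=\nu$ have finitely many solutions $\rho$ when $\mu,\nu\neq 0$, shows that the vertices are isolated, and uses the first fact to carry the second to all nonzero elements. Bardyla's proof, the simplest that we know of, greatly shortens the middle step of~\cite{MMMP} and quotes~\cite[Lemma 1]{MMMP} for the first. The proof below has a single step, comparable to Bardyla's middle one. It needs neither the lemma on equations nor the reduction to vertices, and for that reason it works under a weaker continuity hypothesis.

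The two topological observations that we use are not new. They are that the points fixed by an idempotent, and those annihilated by it, form closed sets, and both are applied at vertices in~\cite{BG,B1}. They have also been used to produce finite neighborhoods directly, by Bardyla~\cite[Section 3]{B3} in McAlister semigroups, and (the first of them) by Chornenka/Gutik~\cite[Theorem 1]{CG} in subsemigroups of the bicyclic monoid. Our contribution is to notice that in $G(E)$ the two together, applied on one side at a time, cut out exactly the proper prefixes of an arbitrary path.

\section{Preliminaries}

\subsection{Semigroups and Topology}

By a \emph{semigroup topology} on a semigroup $S$ we mean a topology making the multiplication $S\times S\to S$ continuous. We shall use two elementary properties of a Hausdorff space $X$. If $f,g:X\to X$ are continuous, then $\{x\in X: f(x)\neq g(x)\}$ is open. Also, each point of a finite open subset of $X$ is isolated.

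\subsection{Graphs}

Throughout, $E=(E^0,E^1,r,s)$ is a directed graph of arbitrary cardinality, with vertex set $E^0$, edge set $E^1$, and range and source maps $r,s:E^1\to E^0$. We write $\Path(E)$ for the set of finite paths, counting the vertices as paths of length $0$, and $s(x)$, $r(x)$, $|x|$ for the source, range, and length of a path $x$. A path $a$ is a \emph{prefix} of a path $p$, written $a\leq p$, if $p=az$ for some path $z$ with $s(z)=r(a)$. We write $a<p$ if moreover $a\neq p$. Note that $p$ has exactly $|p|+1$ prefixes.

The semigroup with zero $G(E)$ has generators $v\in E^0$ and $e,e^{-1}$ for $e\in E^1$, subject to
$$vw=\delta_{v,w}v,\quad s(e)e=e=er(e),\quad r(e)e^{-1}=e^{-1}=e^{-1}s(e),\quad e^{-1}f=\delta_{e,f}r(e)$$
for $v,w\in E^0$ and $e,f\in E^1$. Set $v^{-1}=v$ and $(e_1\dots e_n)^{-1}=e_n^{-1}\dots e_1^{-1}$. We use the standard normal form (see~\cite[Section 2.2]{MMMP}): the products $ab^{-1}$, with $a,b\in\Path(E)$ and $r(a)=r(b)$, are distinct, and they are precisely the nonzero elements of $G(E)$. From here on, an element written as $ab^{-1}$ is understood to be in this form. Inversion, which sends $ab^{-1}$ to $ba^{-1}$ and fixes $0$, reverses products.

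\section{Hausdorff Topologies}

We start by recording how multiplication by the idempotent $pp^{-1}$ detects the prefixes of $p$.

\begin{lemma}\label{prefix}
Let $E$ be a graph, $p\in\Path(E)$, and $\rho=ab^{-1}\in G(E)\setminus\{0\}$.
\begin{enumerate}
\item[$(1)$] $pp^{-1}\rho\neq 0$ if and only if $a\leq p$ or $p\leq a$.
\item[$(2)$] $pp^{-1}\rho\notin\{0,\rho\}$ if and only if $a<p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cancelling edges in $p^{-1}a$ gives
$$pp^{-1}ab^{-1}=
\begin{cases}
ab^{-1} & \text{if } p\leq a,\\
p(bz)^{-1} & \text{if } p=az \text{ with } |z|\geq 1,\\
0 & \text{otherwise.}
\end{cases}$$
The middle value is a normal form with first path $p\neq a$, so it is neither $0$ nor $\rho$.
\end{proof}

The hypothesis of the next theorem holds for every Hausdorff topology in which multiplication is jointly or separately continuous. So the theorem includes both~\cite[Theorem 3]{MMMP} and~\cite[Theorem 4]{B1}.

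\begin{theorem}\label{discrete}
Let $E$ be a graph, and give $G(E)$ a Hausdorff topology in which the maps $\rho\mapsto\varepsilon\rho$ and $\rho\mapsto\rho\varepsilon$ are continuous for each idempotent $\varepsilon$. Then every nonzero element of $G(E)$ is isolated. In particular, $G(E)\setminus\{0\}$ is discrete.
\end{theorem}

\begin{proof}
Let $xy^{-1}\in G(E)\setminus\{0\}$, and set
$$U=\{ab^{-1}: a\leq x\} \qquad\text{and}\qquad W=\{ab^{-1}: b\leq y\}.$$
If some edge $e$ has source $r(x)$, then the prefixes of $x$ are the proper prefixes of $p=xe$, and so $U=\{\rho: pp^{-1}\rho\neq 0 \text{ and } pp^{-1}\rho\neq\rho\}$, by Lemma~\ref{prefix}(2). If there is no such edge, then no path properly extends $x$, and so $U=\{\rho: xx^{-1}\rho\neq 0\}$, by Lemma~\ref{prefix}(1). Either way $U$ is open, since the topology is Hausdorff. Symmetrically, multiplying on the right shows that $W$ is open. Thus $U\cap W$ is an open neighborhood of $xy^{-1}$ with at most $(|x|+1)(|y|+1)$ elements, and hence $xy^{-1}$ is isolated.
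\end{proof}

The symmetry used here is purely algebraic. Since $(\rho pp^{-1})^{-1}=pp^{-1}\rho^{-1}$, Lemma~\ref{prefix} remains true with $\rho pp^{-1}$ and $b$ in place of $pp^{-1}\rho$ and $a$. No continuity of inversion is involved.

One cannot replace ``Hausdorff'' by ``$T_1$'' in Theorem~\ref{discrete}, by~\cite[Example 4]{MMMP}. The following example shows that our continuity hypothesis is strictly weaker than separate continuity.

\begin{example}
Let $E$ have one vertex and one edge $e$. Declare the nonzero elements of $G(E)$ to be isolated, and take the sets $U_n=\{0\}\cup\{e^ke^{-k}: k\geq n\}$, for $n\geq 0$, as basic neighborhoods of $0$. This topology is Hausdorff. Each nonzero idempotent has the form $e^ne^{-n}$, and multiplication by it on either side fixes $U_n$ pointwise, so is continuous. But $\rho\mapsto e\rho$ is discontinuous at $0$, since no $e^{k+1}e^{-k}$ belongs to $U_0$.
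\end{example}

\section{Local Compactness}

We finish with a short proof of~\cite[Theorem 10]{MMMP}, according to which $0$ is isolated as well, if $E$ is finite and the semigroup topology is locally compact. Multiplying by one edge at a time, and obtaining a contradiction from $p^{-1}p=r(p)$, are ideas from Case 2 of the original proof, and we use compactness as in~\cite{BG,B2}. Holding one long path fixed while the other moves lets us do without the metrization, the lemma on lengthening paths, and the three cases of the original. (Bardyla~\cite{B2} has determined all graphs for which the conclusion holds. We treat only finite ones.)

\begin{theorem}\label{loc-comp}
Let $E$ be a finite graph. Then every locally compact Hausdorff semigroup topology on $G(E)$ is discrete.
\end{theorem}

\begin{proof}
Let $K$ be a compact neighborhood of $0$. By Theorem~\ref{discrete}, it suffices to show that $K$ is finite. The sets $E^0$ and $X=\{e,e^{-1}: e\in E^1\}$ are finite, so continuity of multiplication provides an open neighborhood $V\subseteq K$ of $0$ with
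$$XV\cup VX\subseteq K \qquad\text{and}\qquad VV\cap E^0=\emptyset.$$
The set $K\setminus V$ is compact and consists of isolated points, so it is finite. Hence there is an integer $N$ such that every $ab^{-1}\in K$ with $\max\{|a|,|b|\}\geq N$ belongs to $V$.

We claim that if $ab^{-1}\in V$ and one of the paths $a,b$ has length at least $N$, then the other can be replaced by any path with the same range, without leaving $V$. Say $|a|\geq N$, the other case being symmetric. Any path with range $r(b)$ can be reached from $b$ by deleting initial edges one at a time, until $r(b)$ is left, and then attaching initial edges one at a time. Each step multiplies the current element on the right by a member of $X$, since
$$a(ec)^{-1}\cdot e=ac^{-1} \qquad\text{and}\qquad ac^{-1}\cdot e^{-1}=a(ec)^{-1}$$
whenever $e\in E^1$ and $ec$ is a path with range $r(a)$. So a step that starts in $V$ ends in $K$, and therefore in $V$, because $|a|\geq N$. This proves the claim.

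Suppose that $K$ is infinite. Since $E$ has only finitely many paths of length less than $N$, there is some $ab^{-1}\in V$ with a path $p\in\{a,b\}$ of length at least $N$. By the claim, $pp^{-1}\in V$. Applying the claim again, to replace either path in $pp^{-1}$ by $r(p)$, gives $p\in V$ and $p^{-1}\in V$. But then $r(p)=p^{-1}p\in VV\cap E^0$, which contradicts the choice of $V$.
\end{proof}

\end{document}
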